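# Sketched GMRES with short recurrences and logarithmic precision, for every matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sketched GMRES avoids the $O(nm^2)$ cost of orthogonalization only if a usable Krylov basis can be generated cheaply. No procedure was known to do this for general matrices in finite precision. We give a randomized, transpose-free short recurrence that works for every matrix with logarithmically many bits. It uses $m$ matrix–vector products and $\tilde O(nm+m^3)$ other operations. The resulting solver matches every residual polynomial of degree $m$, up to a factor $1+\eta$ and a small multiple of that polynomial's size on the pseudospectrum. We also prove two lower bounds. Exact GMRES incurs the same kind of additive term on a nearby enlarged system, and no short recurrence can guarantee a basis of full numerical rank. The construction uses a partial sketch resembling that of Grigori and Timsit's randomized Householder QR.

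## 1. The problem and the results

### Previous results

For an $n\times n$ system, $m$ steps of GMRES [SS] take $m$ products with $A$, order $nm^2$ further operations, and order $nm$ storage. Randomized Gram–Schmidt [BaG] and randomized Householder QR [GT] improve the constant in the operation count, and the latter is stable regardless of conditioning. Both still cost order $nm^2$.

Nakatsukasa and Tropp [NT] observed that sketching reduces the cost to $\tilde O(nm+m^3)$, given a cheap and reasonably conditioned basis. They left its construction open: "we are not aware of any fast, universal procedure for constructing a Krylov subspace basis with full numerical rank, short of strategies that perform costly full orthogonalization." The October 2026 survey [EKN] reports that "designing inexpensive Krylov recurrences that remain reliably well-conditioned for general nonsymmetric problems remains a challenge."

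The known guarantees are conditional or cover special matrices.

- The stability analysis of sketched GMRES by Burke, Carson and Ma [BCM] depends on the computed basis. Sketch-and-select Arnoldi [GS] improves that basis heuristically.
- Short recurrences for orthogonal bases do not exist in general [FM].
- The bounds for QMR [FN] and for finite-precision BiCG [TY] contain factors that depend on the run. Random starting vectors exclude exact Lanczos breakdown almost surely [J], but this does not control near-breakdown.
- For Hermitian matrices, the Lanczos recurrence retains uniform polynomial approximation bounds in finite precision [Gr], with logarithmically many bits [MMS].

### New results

Throughout, $A\in\mathbb C^{n\times n}$, $\|A\|\le1$, $\|b\|=1$, $m\ge1$ and $0<\varepsilon,\eta\le\frac12$. Put
$$N=\frac{nm}{\varepsilon\eta},\qquad \Lambda=\Lambda_\varepsilon=\{z:\sigma_{\min}(z-A)\le\varepsilon\}.$$
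Let $\mathcal P_k$ be the polynomials of degree at most $k$, and let $\|f\|_E=\max_E|f|$. The sketch size is
$$\ell=\Theta\big(\eta^{-2}(m+\log(n/\varepsilon))\log(m/\varepsilon)\big).$$

Each complex arithmetic operation has relative error at most $u$, with no overflow or underflow. A product with $A$ returns $Av+e$ with $\|e\|\le u\|v\|$. The errors are otherwise arbitrary. In particular, they may depend on all the random choices of the algorithm.

**Theorem 1.** There are absolute constants $c,C$ with the following property. Let $u\le N^{-C}$. With probability at least $1-\varepsilon$, for every admissible choice of errors, the algorithm of Section 2 does not break down. It computes $V=[V_m,v_m]=[v_0,\dots,v_m]$, a Hessenberg matrix $H$ and a vector $\hat x$ such that:

**(a)** $\|V\|,\|H\|\le N^c$ and $\|AV_m-VH\|\le N^cu$. For every $f\in\mathcal P_m$ there is a vector $\gamma$ with
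$$\|f(A)b-V\gamma\|\le\varepsilon\|f\|_\Lambda,\qquad \|\gamma\|\le N^c\|f\|_\Lambda .$$

**(b)** If $\|f(A)b\|\ge2\varepsilon\|f\|_\Lambda$ for all $f\in\mathcal P_m$, then $\operatorname{cond}(V)\le N^c$.

**(c)** With no further assumption,
$$\|b-A\hat x\|\le\min_{p\in\mathcal P_m,\ p(0)=1}\Big\{(1+\eta)\|p(A)b\|+\varepsilon\big(1+\|p\|_\Lambda\big)\Big\}.$$

The algorithm uses $m$ products with $A$, none with $A^*$, and $O(nm\log n+\ell m^2)$ other operations. With $2m$ products, it computes $\hat x$ while storing only $O(n+\ell m)$ numbers.

Thus $O(\log N)$ bits of precision suffice, and no spectral information beyond the norm bound is needed. The classical pseudospectral estimate for GMRES [TE] bounds $\|p(A)b\|$ by a large multiple of $\|p\|_\Lambda$. In (c), $\|p\|_\Lambda$ is instead multiplied by $\varepsilon$. For example, if the exact GMRES polynomial is at most $\varepsilon^{-1/2}$ in modulus on $\Lambda$, our residual is at most $1+\eta$ times the exact GMRES residual, plus $2\sqrt\varepsilon$. To my knowledge this is the first guarantee of this kind for a short recurrence on arbitrary matrices.

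The next two theorems explain the form of Theorem 1. The right side of (c) is unchanged when $(A,b)$ is replaced by $(I\otimes A,\ e_1\otimes b)$. After a small perturbation of that system, exact GMRES also pays a pseudospectral term.

**Theorem 2.** There is an absolute constant $c$ such that, with $\varepsilon'=(\varepsilon/(nm))^c$, the following holds for every $A,b$. There exist $\mathbf A,\mathbf b$ with $\|\mathbf A-I_{m+2}\otimes A\|\le\varepsilon$ and $\|\mathbf b-e_1\otimes b\|\le\varepsilon$ such that
$$\|p(\mathbf A)\mathbf b\|\ge\tfrac1{\sqrt2}\big(\|p(A)b\|+\varepsilon'\|p\|_{\Lambda_{\varepsilon'}}\big)\qquad\text{for all }p\in\mathcal P_m .$$

Some hypothesis is also necessary in (b). An *$s$-vector recurrence* starts with $v_0=b$ and $U_0=\operatorname{span}(b)$. At step $j$ it receives $w_j=Av_j+f_j$, where $\|f_j\|\le u$. It then chooses a subspace $U_{j+1}\subseteq U_j+\operatorname{span}(w_j)$ of dimension at most $s$, and a unit vector $v_{j+1}\in U_{j+1}$. These choices may depend arbitrarily on $A$, the past, and random bits. This covers truncated Arnoldi, Chebyshev and Newton bases, and our recurrence after normalization.

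**Theorem 3.** Let $s\ge1$, $0<u<1$, $k=\lceil\log_2(2/u)\rceil$, $m=800sk^2$ and $n>m$. There are a normal matrix $A$ of norm one and a cyclic unit vector $b$ such that, for every $s$-vector recurrence, some admissible errors force
$$\sigma_{\min}[v_0,\dots,v_m]\le100\sqrt m\,u .$$

So short recurrences cannot guarantee full numerical rank, but they can always supply the basis that sketched GMRES needs for (c).

These are complexity results. I have not optimized $C$, and I make no claim about performance in double precision. Theorem 3 does not cover methods that keep and use all $m$ vectors.

### The idea and its sources

Grigori and Timsit [GT] use the partial sketch $\Psi=\operatorname{diag}(I,S)$, which keeps a short leading block and sketches the rest. They choose each operation on long vectors so that its image under $\Psi$ is a step of a classical process on a small problem. Rounding errors then become backward errors for the small problem. They also apply this to inputs topped by a zero block, following Sheffield.

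We follow them in reading coefficients from a sketch, and our construction has a similar block form, with the Lanczos process in place of Householder QR. Our leading block starts at zero and records the response of the recurrence to a random rank-one perturbation of $A$. The partial sketch then determines a Gaussian linear functional whose Lanczos polynomials are provably well behaved. All rounding errors become a small perturbation of that functional.

Squaring Lanczos polynomials to avoid $A^*$ is due to Sonneveld [So]; see also [CPV]. Regularizing a nonnormal problem by a small random perturbation follows [BKMS]. Comparison with an enlarged matrix follows [Gr].

## 2. The algorithm

We write $X\preceq Y$ if $X\le N^cY$ for an absolute constant $c$. These exponents never depend on $C$ or on a step index, and $C$ is chosen last. Since $N\ge4$, constant factors are absorbed.

Put $d=\lceil m/2\rceil$ and $D=2d$. Let $\sigma=N^{-c_0}$ and $\lambda=N^{-c_1}$, where $c_0$ and then $c_1$ are sufficiently large absolute constants.

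**Random choices.** Draw the following independently.

- $r=b+\sigma g'$ and $y=\sigma g''$, where $g',g''$ are standard complex Gaussian vectors.
- A subsampled randomized Hadamard transform $S$ with $\ell$ rows. Vectors are padded with zeros to a power of two. If $\ell$ exceeds that length, let $S$ be the identity padded with zero rows.
- A standard complex Gaussian matrix $G\in\mathbb C^{(D+1)\times\ell}$, with rows $g_0^T,\dots,g_D^T$.

The analysis uses the exact values of these objects. Rounding them counts as a rounding error.

**Polynomials.** Scalars $\mu_0,\mu_1,\dots$, nonzero at even indices, define polynomials $\omega_k,\pi_k$ of degree $k$. Start with $\omega_0=1$ and $\pi_{-2}=0$, and set
$$
\begin{aligned}
k\text{ even}:&\quad \pi_k=\omega_k/\mu_k, &\omega_{k+1}&=z\pi_k-2\sum_{i<k,\ i\text{ odd}}\pi_i,\\
k\text{ odd}:&\quad \pi_k=\omega_k-\mu_k\pi_{k-1}, &\omega_{k+1}&=z\pi_k-\mu_k\pi_k+\mu_{k-1}\pi_{k-3}.
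\end{aligned}\tag{1}
$$
Define $H$ by $z\pi_k=\sum_iH_{ik}\pi_i$. Column $k$ is read off from (1) once $\mu_{k+1}$ is known.

**Vectors.** We run (1) on augmented vectors $(a;v)\in\mathbb C^m\times\mathbb C^n$, with the entries of $a$ indexed from $0$. Let $J$ be the upward shift on $\mathbb C^{D+1}$, so that $(Jq)_t=q_{t+1}$ and $(Jq)_D=0$. Define
$$Z(a;v)=\big(Ha+(y^Tv)e_0;\ Av\big),\qquad \operatorname{Meas}(a;v)=G(Sv)+J\sum_i a_i\Phi_i ,$$
where the $\Phi_i\in\mathbb C^{D+1}$ are stored columns. Note that $\operatorname{Meas}$ uses only $\Psi(a;v)=(a;Sv)$.

> **Algorithm.** Set $w_0=(0;r)$ and $\xi_{-2}=0$. For $k=0,\dots,m$:
>
> 1. Let $\mu_k$ be entry $0$ of $\operatorname{Meas}(w_k)$.
> 2. Set $\xi_k=w_k/\mu_k$ if $k$ is even, and $\xi_k=w_k-\mu_k\xi_{k-1}$ if $k$ is odd. Let $v_k$ be the long block of $\xi_k$.
> 3. Store $Sv_k$ and $\Phi_k=\operatorname{Meas}(\xi_k)$.
> 4. If $k<m$, set $w_{k+1}=Z\xi_k-2\sum_{i<k,\ i\text{ odd}}\xi_i$ for even $k$, and $w_{k+1}=Z\xi_k-\mu_k\xi_k+\mu_{k-1}\xi_{k-3}$ for odd $k$.
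>
> Finally, use Householder QR to minimize
> $$\left\|\begin{bmatrix}0\\ Sr\end{bmatrix}-\begin{bmatrix}\lambda I\\ (SV)H\end{bmatrix}\gamma\right\|,$$
> written as a real least-squares problem. With the computed solution $\hat\gamma$, return $\hat x=V_m\hat\gamma$.

The short blocks of $w_k$ and $\xi_k$ vanish at indices $\ge k$. Hence only columns of $H$ and $\Phi$ that are already known are used.

The sum in step 4 is kept as a running sum. Each iteration therefore needs $O(1)$ long vectors, one product with $A$, and $O(n\log n+\ell m)$ other operations. The final solve costs $O(\ell m^2)$. To avoid storing $V$, regenerate $v_0,\dots,v_{m-1}$ from the stored $\mu_k$ and accumulate $\hat x$. This proves the cost statements.

## 3. A norm attached to the pseudospectrum

Write $R(z)=(z-A)^{-1}$ and $f[z,w]=(f(z)-f(w))/(z-w)$. Let $\operatorname{res}F$ be the coefficient of $z^{-1}$ in the expansion of $F$ at infinity. We use the following facts.

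**(F1) Contours.** Let $E\subseteq\{|z|\le2\}$ be compact and $0<h\le1$. There is a cycle of length $O(1/h)$ that avoids $E$, stays within distance $h$ of $E$, and winds once around each point of $E$. To construct it, sum the boundaries of the closed grid squares of side $h/2$ that meet $E$.

**(F2) Pommerenke's inequality [P].** If $E$ is compact and connected with positive capacity, then $\|f'\|_E\le\frac e2k^2\|f\|_E/\operatorname{cap}(E)$ for $f\in\mathcal P_k$. If $E$ contains a disc of radius $a$, then $\operatorname{cap}(E)\ge a$.

**(F3) Milnor's bound [Mi].** The common zero set in $\mathbb R^2$ of real polynomials of degree at most $k$ has at most $k(2k-1)$ connected components.

**(F4) Gaussian moments.** For a standard complex Gaussian $\zeta$ and any $a\in\mathbb C$, we have $\mathbb E|\zeta-a|^{-1}\le3$ and $\mathbb E|\zeta-a|^{-3/2}\le5$. To see this, split at $|\zeta-a|=1$ and bound the density by $1/\pi$.

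Define
$$\theta(z)=y^TR(z)r .$$
Let $\Omega$ be the unbounded component of $\{z\notin\operatorname{spec}A:|\theta(z)|<1\}$, and put $K=\mathbb C\setminus\Omega$. The set $K$ is compact and contains the spectrum. The algorithm never computes it.

**Lemma 4.** There is a number $\rho$ with $1\le\rho\preceq1$ such that, with probability at least $1-\varepsilon/5$,
$$\|r\|\le2,\qquad\|y\|\le\varepsilon/2,\qquad \|f(A)(r-b)\|\le\tfrac{\varepsilon}{10}\|f\|_\Lambda\ \text{ for all polynomials }f,\tag{2}$$
and $\|R(z)\|<\rho$ on $\Omega$.

*Proof.* Apply (F1) with $E=\Lambda_{\varepsilon/2}$ and $h=\varepsilon/2$. The cycle lies in $\Lambda$, and $\|R\|\le2/\varepsilon$ on it. Hence $\|f(A)\|=O(\varepsilon^{-2})\|f\|_\Lambda$. With probability at least $1-\varepsilon/10$, both $\|g'\|^2$ and $\|g''\|^2$ are at most $20n/\varepsilon$. This gives (2) when $c_0$ is large.

Let $\delta\in(0,1)$ be a parameter to be fixed below. By Sard's theorem, choose a regular value $\rho\in[1/\delta,2/\delta]$ of $z\mapsto\|R(z)\|_F$. The set $Y=\{z:\|R(z)\|_F=\rho\}$ is a finite union of disjoint closed analytic curves, and it does not depend on $r$ or $y$. We will show that $|\theta|\ge1$ on $Y$.

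Consider
$$P=\|\operatorname{adj}(z-A)\|_F^2-\rho^2|\det(z-A)|^2 .$$
This is a real polynomial of degree $2n$ in $(\operatorname{Re}z,\operatorname{Im}z)$. Its zero set consists of $Y$ and possibly some eigenvalues. By (F3), $Y$ has at most $8n^2$ components.

Let $q$ be the real or imaginary part of an entry of $R/\rho$, so $|q|\le1$ on $Y$. After multiplication by $|\det(z-A)|^2$, the equation $q=t$ is polynomial of degree at most $2n$. For all but finitely many $t$, analyticity shows that it has finitely many solutions on $Y$. By (F3) it then has at most $8n^2$. Integrating this count over $t\in[-1,1]$, the total variation of $q$ on $Y$ is at most $16n^2$.

There are $2n^2$ such coordinates. So the curves $R(Y)/\rho$ have total Frobenius length at most $32n^4$, and they contain a $\delta$-net with at most $40n^4/\delta$ points.

Fix a net point $B$. Since $\|B\|_F=1$, its top right singular vector $v$ satisfies $\|Br\|\ge n^{-1/2}|v^*r|$. Given $r$, the variable $y^TBr$ is a centered complex Gaussian with variance $\sigma^2\|Br\|^2$. Applying (F4) twice,
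$$\mathbb E|y^TBr|^{-3/2}\le25(\sqrt n/\sigma^2)^{3/2}.$$
The probability that $|y^TBr|<2\delta$ at some net point is therefore at most
$$\frac{40n^4}{\delta}\cdot25\Big(\frac{2\delta\sqrt n}{\sigma^2}\Big)^{3/2}\preceq\sqrt\delta .$$
Choose $\delta=N^{-c}$ to make this at most $\varepsilon/10$.

Outside the two exceptional events, $\|y\|\|r\|\le1$, so $|y^TBr|\ge\delta$ for all $B\in R(Y)/\rho$. Thus $|\theta|\ge1$ on $Y$. The connected set $\Omega$ avoids $Y$, and $R(z)\to0$ at infinity. Hence $\|R\|_F<\rho$ on $\Omega$. ∎

Assume this event from now on. **For a polynomial, $\|f\|$ means $\|f\|_K$.** The dual norm on linear functionals is $\|\cdot\|_*$.

Define the degree-lowering operator
$$(Lf)(z)=y^Tf[z,A]\,r .$$
Direct calculation gives
$$L(zf)=zLf+y^Tf(A)r,\qquad \theta(z)f(z)=(Lf)(z)+y^TR(z)f(A)r .\tag{3}$$
By the second identity, $Lf$ is the polynomial part of $\theta f$. By induction, $L^tf$ is the polynomial part of $\theta^tf$.

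**Lemma 5.** We have $\Lambda_{1/\rho}\subseteq K\subseteq\{|z|\le3/2\}$. For $f\in\mathcal P_D$:

1. $\|f\|\le\|f\|_\Lambda$.
2. $\|f'\|\preceq\|f\|$, and $|f[z,w]|\preceq\|f\|+|f(w)|$ for $z\in K$ and $w\in\mathbb C$.
3. $\|f(A)\|\preceq\|f\|$, and $\|L^tf\|\preceq\|f\|$ uniformly in $t\ge0$.
4. $\|f\|\preceq\big(\sum_{t=0}^D\|(L^tf)(A)r\|^2\big)^{1/2}\preceq\|f\|$.

*Proof.* The inclusions follow from Lemma 4 and from $|\theta(z)|\le\varepsilon/(|z|-1)$ for $|z|>1$.

(1) Let $z_0\in\partial K=\partial\Omega$. By the resolvent bound, $z_0$ is not an eigenvalue of $A$. Hence $|\theta(z_0)|=1$. Then $z_0$ is an eigenvalue of $A+ry^T/\theta(z_0)$, with eigenvector $R(z_0)r$. So $\partial K\subseteq\Lambda$, and the maximum principle applies.

(2) Follow the eigenvalue $z_0$ continuously along $A+t\,ry^T/\theta(z_0)$ as $t$ decreases from $1$ to $0$. Each point of this path is an eigenvalue of $A$ or satisfies $|\theta|=1/t\ge1$. So the path lies in $K$. It ends at an eigenvalue of $A$, and $K$ contains the disc of radius $1/\rho$ about that eigenvalue.

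Apply (F2) to the union of the path and the disc. Since $z_0\in\partial K$ was arbitrary, $\|f'\|\le\|f\|/h$, where $h=1/(2\rho D^2)$. Iterating this bound and using Taylor's formula gives
$$|f(z)|\le e\|f\|\qquad\text{when }\operatorname{dist}(z,K)\le h.\tag{4}$$
If $|z-w|\le h$, then $f[z,w]$ is an average of $f'$ over a segment on which (4) applies. Otherwise $|f[z,w]|\le(\|f\|+|f(w)|)/h$.

(3) Apply (F1), with parameter $h/2$, to the closed $h/2$-neighborhood of $K$. This gives a cycle $\Gamma\subset\Omega$ of length $O(1/h)$, at distance between $h/2$ and $h$ from $K$. For $\zeta\in K$,
$$f(A)=\frac1{2\pi i}\int_\Gamma fR\,dz,\qquad (L^tf)(\zeta)=\frac1{2\pi i}\int_\Gamma\frac{f(z)\theta(z)^t}{z-\zeta}\,dz .$$
On $\Gamma$ we have (4), $\|R\|<\rho$ and $|\theta|<1$.

(4) The upper bound follows from part 3. For $z\in\partial K$, (3) gives
$$|f(z)|\le|(Lf)(z)|+\rho\|f(A)r\|.$$
Iterate this inequality and use $L^{D+1}f=0$. ∎

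## 4. Lanczos polynomials of a Gaussian functional

For a fixed real subspace of dimension $k$, a subsampled randomized Hadamard transform with $O(\eta^{-2}(k+\log(n/\beta))\log(k/\beta))$ rows preserves all norms within $1\pm\eta/3$, with probability at least $1-\beta$ [T, BoG]. Apply this to the span of the real and imaginary parts of $r,Ar,\dots,A^Dr$. With probability at least $1-\varepsilon/5$,
$$(1-\eta/3)\|f(A)r\|\le\|Sf(A)r\|\le(1+\eta/3)\|f(A)r\|\qquad(f\in\mathcal P_D).\tag{5}$$
Assume this event too. It concerns the exact Krylov space, which is independent of $S$. For error vectors we use only $\|S\|\le\sqrt{2n}$. The computed product $Sv$ has error $\preceq u\|v\|$ [GT, §4].

Define a functional on $\mathcal P_D$ by
$$\varphi(f)=\sum_{t=0}^Dg_t^TS\,(L^tf)(A)\,r .$$
For $B\ge1$, call a functional $\psi$ on $\mathcal P_D$ *$B$-regular* if $\|\psi\|_*\le B$ and there are polynomials $p_0,\dots,p_d$ with
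$$\deg p_j=j,\qquad\psi(p_ip_j)=\delta_{ij},\qquad\|p_j\|\le B .$$
The form $\psi(pq)$ is bilinear, with no conjugation.

**Lemma 6.** There is $B\preceq1$ such that, with probability at least $1-\varepsilon/5$ over $G$, we have $\|G\|_F\le B$ and $\varphi$ is $B$-regular.

*Proof.* Stack the $g_t$ into one vector $g$, and write $\varphi(f)=g^TXf$ with $Xf=(S(L^tf)(A)r)_{t\le D}$. By (5) and Lemma 5(4),
$$\|f\|\preceq\|Xf\|\preceq\|f\|.$$
In particular $X$ is injective, so every functional on $\mathcal P_D$ arises from some $g$.

It follows that, for $j\le d+1$, the Hankel determinant $\Delta_j=\det[\varphi(z^{a+b})]_{0\le a,b<j}$ is a nonzero polynomial in $g$ of degree at most $j$. Almost surely, the monic orthogonal polynomials $P_0,\dots,P_d$ exist and
$$\tau_j:=\varphi(P_j^2)=\Delta_{j+1}/\Delta_j\ne0 .$$
Put $p_j=P_j/\sqrt{\tau_j}$.

Let $\partial_i$ be the complex derivative in coordinate $i$ of $g$. Since $\deg\partial_iP_j<j$, orthogonality gives
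$$\partial_i\tau_j=(X(P_j^2))_i+2\varphi(P_j\,\partial_iP_j)=(X(P_j^2))_i .$$
Therefore
$$(X(p_j^2))_i=\frac{\partial_i\Delta_{j+1}}{\Delta_{j+1}}-\frac{\partial_i\Delta_j}{\Delta_j}.$$

Fix all other coordinates. Almost surely $\Delta_j$ is a nonzero polynomial in the remaining coordinate $\zeta$. Its logarithmic derivative is a sum of at most $j$ terms $1/(\zeta-a)$. By (F4), $\mathbb E|(X(p_j^2))_i|\le3(2j+1)$. Summing over $i$ and $j$,
$$\mathbb E\Big(\|g\|+\sum_{j\le d}\|X(p_j^2)\|\Big)\preceq1 .$$
Markov's inequality completes the proof, because $\|\varphi\|_*\preceq\|g\|$ and $\|p_j\|^2=\|p_j^2\|\preceq\|X(p_j^2)\|$. ∎

Assume this third event. The three events together have probability at least $1-\varepsilon$. **The rest of the proof of Theorem 1 is deterministic.**

**Lemma 7.** Put $\delta_0=1/(4(d+1)B^2)$. Every $\psi$ with $\|\psi-\varphi\|_*\le\delta_0$ is $2(d+1)B$-regular.

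*Proof.* The matrix $[\psi(p_ip_j)]$ equals $I+E$ with $\|E\|\le\frac14$. Let $E_j$ be the block of $E$ with indices below $j$, and let $e=(E_{ij})_{i<j}$. Put $\gamma=(I+E_j)^{-1}e$, so that $\|\gamma\|\le\frac13$.

The polynomial $q_j=p_j-\sum_{i<j}\gamma_ip_i$ is $\psi$-orthogonal to $\mathcal P_{j-1}$. Moreover
$$|\psi(q_j^2)|=|1+E_{jj}-e^T\gamma|\ge\tfrac23,\qquad\|q_j\|\le(1+\sqrt d/3)B .$$
Normalizing $q_j$ proves the claim. ∎

The next lemma shows that squared Lanczos polynomials form a well-conditioned basis. Its proof is an algebraic form of the duality for squared eigenfunctions in inverse spectral theory [PT].

**Lemma 8.** There is $M\preceq1$ with the following property. Suppose $\|\psi-\varphi\|_*\le\delta_0$, and run (1) with $\mu_k=\psi(\omega_k)$ for $k\le D$. Then no division by zero occurs, and
$$|\mu_k|\le M,\quad|\mu_{2j}|\ge1/M,\quad\|\pi_k\|\le M,\quad \|\gamma\|\le M\Big\|\sum_k\gamma_k\pi_k\Big\|\ \text{ for all }\gamma .\tag{6}$$

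*Proof.* Now let $p_j$ be the orthonormal polynomials of $\psi$ given by Lemma 7, with leading coefficients $\kappa_j$. With $p_{-1}=0$, they satisfy
$$zp_j=\beta_{j+1}p_{j+1}+\alpha_jp_j+\beta_jp_{j-1}\qquad(j<d),\qquad\beta_{j+1}=\kappa_j/\kappa_{j+1}.$$
Orthogonality gives
$$\alpha_j=\psi(zp_j^2),\qquad\beta_{j+1}=\psi(zp_jp_{j+1}),\qquad (j+1)/\beta_{j+1}=\psi(p_{j+1}'p_j).$$
By regularity and Lemma 5(2), $|\alpha_j|$ and $|\beta_{j+1}|^{\pm1}$ are $\preceq1$.

*Identifying the basis.* Put $o_j=\beta_{j+1}p_jp_{j+1}$ and $o_{-1}=0$. The three-term recurrence gives
$$(z-\alpha_j)p_j^2=o_j+o_{j-1},\qquad (z-\alpha_j)(o_j-o_{j-1})=\beta_{j+1}^2p_{j+1}^2-\beta_j^2p_{j-1}^2 .$$
Also $\psi(p_j^2)=1$ and $\psi(o_j)=0$. Induction in (1) now yields
$$\pi_{2j}=p_j^2,\quad\pi_{2j+1}=o_j-o_{j-1},\quad\mu_0=\psi(1)=p_0^{-2},\quad\mu_{2j+1}=\alpha_j,\quad\mu_{2j+2}=\beta_{j+1}^2 .$$
This proves the first three bounds in (6).

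*Dual functionals.* By Hahn–Banach, extend $\psi$ to all polynomials with the same norm. Define the formal series
$$F_j=\sum_{k\ge0}\psi(w^kp_j(w))\,z^{-k-1}.$$
Checking on monomials gives
$$\operatorname{res}(fF_iF_j)=(\psi\otimes\psi)\big(f[z,w]\,p_i(z)p_j(w)\big).$$
By Lemma 5(2),
$$|\operatorname{res}(fF_iF_j)|\preceq\|f\|\qquad(f\in\mathcal P_D).\tag{7}$$

By orthogonality,
$$p_aF_i=(\kappa_a/\kappa_i)\,z^{a-i-1}\big(1+O(1/z)\big).\tag{8}$$
The series $F_j$ differs from $p_j\sum_k\psi(w^k)z^{-k-1}$ by a polynomial. So $p_aF_i-p_iF_a$ is a polynomial. A product of two such polynomials has residue zero, which gives
$$\operatorname{res}(p_ap_bF_iF_j)=\operatorname{res}\big(p_aF_i\,p_jF_b+p_iF_a\,p_bF_j-p_iF_a\,p_jF_b\big).\tag{9}$$

For $0\le j<d$ we obtain
$$\operatorname{res}(p_i^2F_j^2)=0,\qquad\operatorname{res}(o_iF_j^2)=\mathbf 1_{i\ge j},\qquad\beta_{j+1}\operatorname{res}(p_i^2F_jF_{j+1})=\mathbf 1_{i>j}.\tag{10}$$
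Indeed, when $i\le j$, $i<j$ and $i\le j$ respectively, the three series are $O(z^{-2})$ by (8). In the remaining cases, apply (9) and then (8). For the first identity, all three terms are $O(z^{-2})$. For the second, the only contribution is $p_jF_i\,p_{i+1}F_j=\beta_{i+1}^{-1}z^{-1}+O(z^{-2})$. For the third, the only contribution is $p_iF_j\,p_{j+1}F_i=\beta_{j+1}^{-1}z^{-1}+O(z^{-2})$.

*Bounding coefficients.* Write $f=\sum_{i\le d}s_ip_i^2+\sum_{i<d}t_io_i$. By (10), $\sum_{i\ge j}t_i=\operatorname{res}(fF_j^2)$. So $|t_j|\preceq\|f\|$ by (7).

It follows that $f_1=\sum s_ip_i^2$ satisfies $\|f_1\|\preceq\|f\|$. Since
$$\sum_is_i=\psi(f_1),\qquad\sum_{i>j}s_i=\beta_{j+1}\operatorname{res}(f_1F_jF_{j+1}),$$
we also get $|s_j|\preceq\|f\|$. Finally, $o_j=\sum_{i\le j}\pi_{2i+1}$, which gives the last bound in (6). ∎

## 5. Rounding errors

From now on, $\mu_k,\xi_k,w_k,\Phi_k$ are the computed quantities. The polynomials $\pi_k,\omega_k$ and the matrix $H$ are defined exactly by (1) from the computed $\mu_k$.

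A step-by-step forward error bound would lose a factor $N^c$ at each step. We avoid this by showing that the computed scalars are exact for a functional near $\varphi$.

**Proposition 9.** For sufficiently large $C$, the algorithm does not break down, (6) holds through degree $m$, and
$$\|v_k-\pi_k(A)r\|\preceq u\qquad(0\le k\le m).\tag{11}$$
Vectors regenerated from the same $\mu_k$ also satisfy (11).

*Proof.* Let $\mathrm I(k)$ be the following statement: there is a functional $\psi$ with $\|\psi-\varphi\|_*\le\delta_0$ and $\psi(\omega_i)=\mu_i$ for all $i\le k$. By Lemma 8, it implies (6) through degree $k$, **with the same $M$ for every $k$**.

We have $|\mu_0-\varphi(1)|\preceq u$. Adding a multiple of a point evaluation on $K$ to $\varphi$ proves $\mathrm I(0)$. Now assume $\mathrm I(k)$ with $k<m$.

**Step 1: the augmented vectors are accurate.** For $f\in\mathcal P_{k+1}$, let
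$$\langle f\rangle=\big(\text{coefficients of }Lf\text{ in }\pi_0,\dots,\pi_k;\ \ f(A)r\big).$$
By (6) and Lemma 5(3), $\|\langle f\rangle\|\preceq\|f\|$. We claim that
$$\|\xi_i-\langle\pi_i\rangle\|\preceq u\quad(i\le k),\qquad\|w_{k+1}-\langle\omega_{k+1}\rangle\|\preceq u.\tag{12}$$

Put $\Xi=1+\max_{i\le k}\|\xi_i\|$. Fix $\zeta\in K$ and define
$$\mathcal E(a;v)=\Big(\sum_ia_i\pi_i(\zeta);\ v\Big),\qquad \mathcal B=\begin{bmatrix}\zeta&y^T\\0&A\end{bmatrix}.$$
Then $\mathcal EZ\xi_i=\mathcal B\mathcal E\xi_i$ for $i\le k$. Also
$$f(\mathcal B)=\begin{bmatrix}f(\zeta)&y^Tf[\zeta,A]\\0&f(A)\end{bmatrix}.$$
So $f(\mathcal B)(0;r)=\mathcal E\langle f\rangle$, and Lemma 5(2,3) gives $\|f(\mathcal B)\|\preceq\|f\|$.

Define a linear map $T$ on $\mathcal P_{k+1}$ by $T\pi_i=\mathcal E\xi_i$ for $i\le k$ and $T\omega_{k+1}=\mathcal Ew_{k+1}$. The algorithm follows (1), with coefficients bounded by (6). Each local rounding error, including the error in the running sum, is therefore $\preceq u\Xi$. Hence the defects $d_i=T(z\pi_i)-\mathcal BT\pi_i$ satisfy
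$$\|d_i\|\preceq u\Xi\quad(i\le k),\qquad\text{and}\qquad\|T1-(0;r)\|\preceq u .$$

For $f\in\mathcal P_{k+1}$, expand $f[z,w]=\sum_{i\le k}f_i(z)\pi_i(w)$. By (6) and Lemma 5(2), $\|f_i\|\preceq\|f\|$. We have the identity
$$Tf-f(\mathcal B)\,T1=\sum_{i\le k}f_i(\mathcal B)\,d_i .$$
Indeed, for $f=z^j$ the right side equals $\sum_{a+b=j-1}\mathcal B^a(Tz^{b+1}-\mathcal BTz^b)$, which telescopes. Therefore
$$\|Tf-\mathcal E\langle f\rangle\|\preceq u\Xi\|f\| .$$

Apply this to $\pi_0,\dots,\pi_k,\omega_{k+1}$. Take the supremum over $\zeta\in K$, and use (6) to pass from values to coefficients. This gives (12) with $u\Xi$ in place of $u$. In particular $\Xi\le N^c+N^cu\Xi$. For large $C$ we get $\Xi\preceq1$, which proves (12).

**Step 2: the measurements are accurate.** Put
$$\Phi^\circ(f)=\sum_{t=0}^DJ^tGS\,(L^tf)(A)r .$$
Entry $0$ of this vector is $\varphi(f)$. Also $\Phi^\circ(f)=GSf(A)r+J\Phi^\circ(Lf)$.

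Let the matrices $\mathsf L$, $U$ and $F$ have as columns the short blocks, long blocks and computed measurements of $\xi_0,\dots,\xi_k,w_{k+1}$. Regard $\mathsf L$ as a strictly upper triangular matrix of order $k+2$. Let $\mathsf L^\circ,U^\circ,F^\circ$ be their exact counterparts for $\pi_0,\dots,\pi_k,\omega_{k+1}$. Then
$$F=GSU+JF\mathsf L+E,\qquad F^\circ=GSU^\circ+JF^\circ\mathsf L^\circ,$$
where the local rounding errors satisfy $\|E\|\preceq u(1+\|F\|)$.

Subtracting gives $F-F^\circ=E'+J(F-F^\circ)\mathsf L^\circ$, where
$$E'=E+GS(U-U^\circ)+JF(\mathsf L-\mathsf L^\circ).$$
By (12), $\|E'\|\preceq u(1+\|F\|)$. Since $J^{D+1}=0$,
$$F-F^\circ=\sum_{t=0}^DJ^tE'(\mathsf L^\circ)^t .$$

The matrix $(\mathsf L^\circ)^t$ represents $L^t$. By Lemma 5(3) and (6), its norm is $\preceq1$ uniformly in $t$. So $\|F-F^\circ\|\preceq u(1+\|F\|)$. Since $\|F^\circ\|\preceq1$, for large $C$ we obtain $\|F-F^\circ\|\preceq u$. In particular,
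$$|\mu_{k+1}-\varphi(\omega_{k+1})|\preceq u.\tag{13}$$
This argument used only $\mathrm I(k)$. Thus (13) holds with the same exponent at all earlier indices.

**Step 3: the backward error.** Let $f=\sum_{i\le k+1}\gamma_i\omega_i$. We show that $\|\gamma\|\preceq\|f\|$.

The coefficient of $\pi_k$ in $f'$ is $(k+1)\gamma_{k+1}$. So $|\gamma_{k+1}|\preceq\|f\|$ by (6) and Lemma 5(2). The coefficients of $f-\gamma_{k+1}\omega_{k+1}$ in $\pi_0,\dots,\pi_k$ are then $\preceq\|f\|$. Convert them using
$$\pi_{2j}=\omega_{2j}/\mu_{2j},\qquad\pi_{2j+1}=\omega_{2j+1}-(\mu_{2j+1}/\mu_{2j})\,\omega_{2j}.$$
This gives $\|\gamma\|\preceq\|f\|$.

By (13), the functional on $\mathcal P_{k+1}$ that sends $\omega_i$ to $\mu_i-\varphi(\omega_i)$ therefore has norm $\preceq u$. For large $C$, chosen independently of $k$, this norm is at most $\delta_0$. Extend the functional to $\mathcal P_D$ by Hahn–Banach and add it to $\varphi$. This proves $\mathrm I(k+1)$.

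Thus $\mathrm I(m)$ holds. Estimate (11) follows from (12); for $k=m$, one further update with bounded coefficients is involved. For regenerated vectors, repeat Step 1 on the long blocks alone, with $\mathcal B=A$. ∎

## 6. Proof of Theorem 1

**(a)** The bounds on $V$, $H$ and $AV_m-VH$ follow from (6), (11) and Lemma 5(3).

For $f=\sum_{k\le m}\gamma_k\pi_k$, we have $\|\gamma\|\le M\|f\|\le M\|f\|_\Lambda$. By (11) and (2),
$$\|V\gamma-f(A)b\|\le N^cu\|\gamma\|+\tfrac\varepsilon{10}\|f\|_\Lambda\le\varepsilon\|f\|_\Lambda .$$

**(b)** Given any $\gamma$, put $f=\sum\gamma_k\pi_k$. The hypothesis and (a) give $\|V\gamma\|\ge\varepsilon\|f\|_\Lambda\ge\varepsilon\|\gamma\|/M$.

**(c)** For $\gamma\in\mathbb C^m$, put
$$p_\gamma=1-z\sum_{k<m}\gamma_k\pi_k,\qquad Q(\gamma)=\big(\lambda^2\|\gamma\|^2+\|Sp_\gamma(A)r\|^2\big)^{1/2}.$$
Every $p\in\mathcal P_m$ with $p(0)=1$ equals $p_\gamma$, where $\gamma$ is the coefficient vector of $-p[z,0]$. By Lemma 5(1,2) and (6), $\|\gamma\|\preceq1+\|p\|_\Lambda$. The exponent here does not depend on $\lambda$. Fix $c_1$ so that
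$$\lambda\|\gamma\|\le\tfrac\varepsilon{10}(1+\|p\|_\Lambda).$$

Householder QR returns the exact solution of a least-squares problem whose columns and right side have relative perturbations $\preceq u$ [H, Theorem 20.3]. Together with (11), this shows that $\hat\gamma$ minimizes a function $\hat Q$ satisfying
$$|\hat Q(\gamma)-Q(\gamma)|\le\nu(1+\|\gamma\|)\quad\text{for all }\gamma,\qquad\nu\preceq u .$$
Hence
$$Q(\hat\gamma)\le Q(\gamma)+\nu(2+\|\gamma\|+\|\hat\gamma\|).$$

Taking $\gamma=0$ gives $\|\hat\gamma\|\le4/\lambda\preceq1$ for large $C$. Now take the vector $\gamma$ belonging to $p$. By (5) and $(1+\eta/3)/(1-\eta/3)\le1+\eta$,
$$\|p_{\hat\gamma}(A)r\|\le(1+\eta)\|p(A)r\|+\tfrac\varepsilon4(1+\|p\|_\Lambda).$$

By (11) and $\|\hat\gamma\|\preceq1$, the computed $\hat x$ satisfies $\|r-A\hat x-p_{\hat\gamma}(A)r\|\preceq u$. This is at most $\varepsilon/10$ for large $C$. Finally, (2) gives
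$$\|b-r\|\le\tfrac\varepsilon{10},\qquad\|p(A)r\|\le\|p(A)b\|+\tfrac\varepsilon{10}\|p\|_\Lambda .$$
Adding these bounds proves (c). ∎

## 7. The lower bounds

### Proof of Theorem 2

Take $\eta=\frac12$, and fix $r,y$ satisfying Lemma 4. Let $A'$ be the block bidiagonal matrix with $m+1$ diagonal blocks $A$ and subdiagonal blocks $ry^T$. Put
$$\mathbf A=A\oplus A',\qquad\mathbf b=(b;\ \tfrac\varepsilon2r;\ 0;\dots;0).$$
The perturbation bounds follow from (2).

For $t=0,\dots,m$, block $t$ of $(z-A')^{-1}(r;0;\dots;0)$ is $\theta^tRr$. So block $t$ of $p(A')(r;0;\dots;0)$ is $\operatorname{res}(p\theta^tRr)=(L^tp)(A)r$. Therefore
$$\|p(\mathbf A)\mathbf b\|^2=\|p(A)b\|^2+\frac{\varepsilon^2}4\sum_{t=0}^m\|(L^tp)(A)r\|^2 .$$
By Lemma 5(4) and $\Lambda_{1/\rho}\subseteq K$, the second term is at least $(\varepsilon'\|p\|_{\Lambda_{\varepsilon'}})^2$ when $c$ is large. ∎

### Proof of Theorem 3

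Put $t=m/2=400sk^2$. Let $C_t$ be the cyclic shift of order $t$, and set
$$A=C_t\oplus\tfrac1{100}C_{n-t},\qquad b=(e_1\oplus e_1)/\sqrt2 .$$
The eigenvalues are distinct and $b$ has a nonzero component along each eigenvector, so $b$ is cyclic.

**Claim.** For every subspace $W$ of dimension at most $2sk$, there are unit vectors $q\perp W$ and $f$ such that
$$q^*A^if=0\quad(0\le i<k-1),\qquad|q^*A^{k-1}f|\ge\tfrac12 .$$

To prove the claim, let $\Pi$ be the orthogonal projector in $\mathbb C^t$ onto the vectors $a$ with $a\oplus0\perp W$. Its corank is at most $2sk$. Let $a=\Pi g$, with $g$ standard complex Gaussian.

For $0\le i<k$, the variable $a^*C_t^ia$ has mean $\operatorname{tr}(\Pi C_t^i)$, which is within $2sk$ of $t\mathbf 1_{i=0}$. Its variance is $\|\Pi C_t^i\Pi\|_F^2\le t$. So some realization satisfies
$$\sum_{i<k}\big|a^*C_t^ia-t\mathbf 1_{i=0}\big|\le k(2sk+\sqrt t)\le t/10 .$$
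The Toeplitz Gram matrix of $a,C_t^*a,\dots,(C_t^*)^{k-1}a$ is then within $t/5$ of $tI$ in norm.

Put $q=(a\oplus0)/\|a\|$. The vector $(A^*)^{k-1}q$ has distance at least $\frac12$ from the span of $q,\dots,(A^*)^{k-2}q$. Let $f$ be its normalized component orthogonal to that span. This proves the claim.

**The errors.** At each step $j$ divisible by $k$, apply the claim to
$$W=U_j+AU_j+\dots+A^kU_j,$$
and set $f_j=uf$. At all other steps set $f_j=0$.

Suppose, for a contradiction, that $\sigma_0=\sigma_{\min}[v_0,\dots,v_m]>100\sqrt m\,u$. Then the $v_j$ are independent. By induction, $U_j\subseteq\operatorname{span}(v_0,\dots,v_j)$ and
$$w_j\in h_jv_{j+1}+U_j\qquad\text{for some }h_j\ne0 .$$

**A lower bound on $\prod h_j$.** Fix $j$ divisible by $k$, and put $W_i=U_j+\dots+A^iU_j$. Induction on $i=1,\dots,k$ gives
$$U_{j+i}\subseteq W_i+\operatorname{span}(f,\dots,A^{i-1}f),$$
$$h_j\cdots h_{j+i-1}\,v_{j+i}\in uA^{i-1}f+W_i+\operatorname{span}(f,\dots,A^{i-2}f).$$
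Take $i=k$ and apply $q^*$. This gives $|h_j\cdots h_{j+k-1}|\ge u/2\ge2^{-k}$. Multiplying over all blocks,
$$|h_0\cdots h_{m-1}|\ge2^{-m}=4^{-t}.$$

**An upper bound.** Put $E=[f_0,\dots,f_{m-1}]\,[v_0,\dots,v_{m-1}]^+$. Then $\|E\|<1/100$ and $(A+E)v_j=w_j$ for $j<m$. For any monic polynomial $P$ of degree $m$, the coefficient of $v_m$ in $P(A+E)b$ is $h_0\cdots h_{m-1}$. Hence
$$\sigma_0\,4^{-t}\le\|P(A+E)\| .$$

Since $A$ is normal, $A+E$ has exactly $t$ eigenvalues within $0.01$ of the unit circle, counted with multiplicity. The others have modulus at most $0.02$. Let $\chi$ be the monic polynomial whose roots are the $t$ outer eigenvalues, and take $P=z^t\chi$.

The function $P(z)(z-A-E)^{-1}$ has no poles at the outer eigenvalues. So Cauchy's formula for $P(A+E)$ can be taken over the circle $|z|=1/16$. On this circle the resolvent has norm at most $24$, and $|P|\le16^{-t}2^t$. Thus $\|P(A+E)\|\le2\cdot8^{-t}$.

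It follows that $\sigma_0\le2^{1-t}\le2^{1-k}\le u$, a contradiction. ∎

## References

- [BaG] O. Balabanov and L. Grigori, Randomized Gram–Schmidt process with application to GMRES, *SIAM J. Sci. Comput.* 44 (2022).
- [BCM] L. Burke, E. Carson and Y. Ma, On the numerical stability of sketched GMRES, arXiv:2503.19086.
- [BKMS] J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava, Gaussian regularization of the pseudospectrum and Davies' conjecture, arXiv:1906.11819.
- [BoG] C. Boutsidis and A. Gittens, Improved matrix algorithms via the subsampled randomized Hadamard transform, *SIAM J. Matrix Anal. Appl.* 34 (2013).
- [CPV] T. F. Chan, L. de Pillis and H. van der Vorst, Transpose-free formulations of Lanczos-type methods for nonsymmetric linear systems, *Numer. Algorithms* 17 (1998).
- [EKN] E. N. W. Epperly, D. Kressner and Y. Nakatsukasa, Randomized algorithms in numerical linear algebra for scientific computing, arXiv:2610.38157.
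- [FM] V. Faber and T. Manteuffel, Necessary and sufficient conditions for the existence of a conjugate gradient method, *SIAM J. Numer. Anal.* 21 (1984).
- [FN] R. W. Freund and N. M. Nachtigal, QMR: a quasi-minimal residual method for non-Hermitian linear systems, *Numer. Math.* 60 (1991).
- [Gr] A. Greenbaum, Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences, *Linear Algebra Appl.* 113 (1989).
- [GS] S. Güttel and I. Simunec, A sketch-and-select Arnoldi process, arXiv:2306.03592.
- [GT] L. Grigori and E. Timsit, Randomized Householder QR, arXiv:2405.10923.
- [H] N. J. Higham, *Accuracy and Stability of Numerical Algorithms*, 2nd ed., SIAM, 2002.
- [J] W. Joubert, Lanczos methods for the solution of nonsymmetric systems of linear equations, *SIAM J. Matrix Anal. Appl.* 13 (1992).
- [Mi] J. Milnor, On the Betti numbers of real varieties, *Proc. Amer. Math. Soc.* 15 (1964).
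- [MMS] C. Musco, C. Musco and A. Sidford, Stability of the Lanczos method for matrix function approximation, SODA 2018.
- [NT] Y. Nakatsukasa and J. A. Tropp, Fast & accurate randomized algorithms for linear systems and eigenvalue problems, arXiv:2111.00113.
- [P] Ch. Pommerenke, On the derivative of a polynomial, *Michigan Math. J.* 6 (1959).
- [PT] J. Pöschel and E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.
- [So] P. Sonneveld, CGS, a fast Lanczos-type solver for nonsymmetric linear systems, *SIAM J. Sci. Stat. Comput.* 10 (1989).
- [SS] Y. Saad and M. H. Schultz, GMRES: a generalized minimal residual algorithm for solving nonsymmetric linear systems, *SIAM J. Sci. Stat. Comput.* 7 (1986).
- [T] J. A. Tropp, Improved analysis of the subsampled randomized Hadamard transform, *Adv. Adapt. Data Anal.* 3 (2011).
- [TE] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra*, Princeton University Press, 2005.
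- [TY] C. H. Tong and Q. Ye, Analysis of the finite precision bi-conjugate gradient algorithm for nonsymmetric linear systems, *Math. Comp.* 69 (2000).
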